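\documentclass[aps,prd,reprint,a4paper,nofootinbib]{revtex4-2}

\usepackage{amssymb,mathtools,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lp}{\ell_\text{Pl}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bigo}[1]{\mathcal{O}(#1)}
\newcommand{\expect}[1]{\left\langle #1 \right\rangle}
\allowdisplaybreaks

\begin{document}

\title{Noncommutative geometry from perturbative quantum gravity to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The dynamical coordinates that define relational observables in perturbative quantum gravity do not commute. Their commutator is known at order $\lp^2$ in Minkowski and de~Sitter spacetime [Fr\"ob, Lima, Much and Papadopoulos, arXiv:2305.01517]. We extend this result to all orders, in any dimension and on general backgrounds, for a family of gauges that includes the earlier ones at the quadratic level. We show that, for a given gauge-invariant metric, the inverse of the coordinate map is exactly a Gaussian field. When the gauge is adapted to the coordinates, the commutator of this field is, at every loop order, a mass derivative of the commutator of a test scalar. We then evaluate the first two corrections. In de~Sitter spacetime we find the graviton-dependent term of order $\lp^3$ in closed form. In Minkowski spacetime we find the one-loop term, which multiplies the known commutator at proper time $\tau$ by $1 + 4(3-\xi)\lp^2/(\pi\tau^2)$, where $\xi$ is the gauge parameter.
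\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Perturbative quantum gravity (pQG) treats general relativity as an effective field theory for fluctuations of the metric around a classical background~\cite{burgess}. Since diffeomorphisms are gauge transformations, a field at a fixed point of the manifold is not observable. In the relational approach one instead evaluates it where a set of dynamical scalars $X^{(\mu)}$ takes prescribed values. On symmetric backgrounds these scalars can be obtained by solving differential equations in the perturbed metric~\cite{brunetti,froeb2018,froeblima}.

Fr\"ob, Much and Papadopoulos~\cite{fmp} observed that such coordinates inherit a commutator from the graviton, so that a structure similar to the quantum spacetime of Ref.~\cite{dfr} appears within pQG. Together with Lima they extended the computation from Minkowski to de~Sitter spacetime~\cite{flmp}, where
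\begin{equation}
\label{eq:known}
\begin{split}
[X^{(\mu)}(x), X^{(\nu)}(x')] &= 2\ii\lp^2 \sgn(\eta-\eta')\, \Theta(Z-1) K^{\mu\nu} \\
&\quad + \bigo{\lp^3} .
\end{split}
\end{equation}
Here $\eta$ is conformal time, $Z$ is the de~Sitter-invariant distance, and $K^{\mu\nu}(x,x')$ is an explicit function with $K^{0i} = 0$ and $K^{ij} = -H^2\eta\eta' Z \delta^{ij}$. Reference~\cite{flmp} lists the higher orders as an open question. More recently, the flat-space commutator was used to construct a Weyl algebra, a distance and a causal structure~\cite{fmp2026}, with higher orders again left for future work. To our knowledge, no term beyond $\lp^2$ has been computed. A direct computation has to combine the self-interactions of the graviton with the nonlocal higher-order terms of $X^{(\mu)}$.

In this work we avoid the latter by studying the inverse map $Y = X^{-1}$. The commutator depends on the gauge, as noted in Ref.~\cite{flmp}, and beyond leading order it also depends on the nonlinear terms of the gauge-fixing action, which were not needed there. We choose these terms covariantly and obtain three results.
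\begin{enumerate}
\item A formula for all correlation functions of the coordinates at all loop orders, Eq.~\eqref{eq:master}, and the resulting exact commutator, Eq.~\eqref{eq:exact}. The only average left in these formulas is over gauge-invariant fields.
\item The term of order $\lp^3$ in de~Sitter spacetime in the presence of gravitons, Eqs.~\eqref{eq:ds_result}, \eqref{eq:k00} and~\eqref{eq:kij}. It shows that the commutator is no longer a multiple of the identity.
\item The term of order $\lp^4$ in the Minkowski vacuum, Eq.~\eqref{eq:oneloop}. Inside the light cone it is independent of the renormalization scheme and of the matter content.
\end{enumerate}

Our method draws on several earlier ideas. Equation~\eqref{eq:master} is a gravitational analog of the Landau--Khalatnikov--Fradkin transformation of electrodynamics~\cite{lkf}. Its Yang--Mills version was derived from gauge-invariant composite fields in Ref.~\cite{meerleer}, where the Stueckelberg field that corresponds to our $Y$ is self-interacting. The form of our ghost action, and the treatment of $x^\mu$ as a set of scalar fields, are due to Nakanishi~\cite{nakanishi}; see also Ref.~\cite{oda}. Kucha\v{r} and Torre~\cite{kuchartorre} introduced harmonic coordinates as fields with Lagrange multipliers, and the cancellation of determinants that we use is that of Parisi and Sourlas~\cite{parisisourlas}. General relations between gravitational Green's functions in different gauges were studied in Ref.~\cite{upadhyay}.

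Sections~\ref{sec:coords} and~\ref{sec:quant} define the coordinates and the quantum theory, and Sec.~\ref{sec:allorders} contains the all-order result. We evaluate it in de~Sitter spacetime in Sec.~\ref{sec:ds} and in Minkowski spacetime in Sec.~\ref{sec:flat}. Section~\ref{sec:discussion} discusses its scope, and the Appendix collects supporting computations.

\paragraph*{Conventions:} The dimension is $n$, the signature is mostly plus, $\hbar = c = 1$, and $\kappa^2 = 16\pi G_\text{N}$, which equals $16\pi\lp^2$ for $n = 4$. Latin indices are spatial. All expansions are formal power series in $\kappa$, with loops defined by dimensional regularization.

\section{Field-dependent coordinates}
\label{sec:coords}

Let $g_{\mu\nu}$ be a globally hyperbolic solution of Einstein's equations, possibly with matter, covered by coordinates $x^\mu$. The full metric is $\tilde g_{\mu\nu} = g_{\mu\nu} + \bigo{\kappa}$. The dynamical coordinates $X^{(\mu)} = x^\mu + \bigo{\kappa}$ solve $n$ generally covariant scalar equations
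\begin{equation}
\label{eq:X_eq}
D^{(\mu)}_{\tilde g}(X) = 0 ,
\end{equation}
whose linearization $D'$ with respect to $X$ is normally hyperbolic. Our main example is the Poincar\'e patch of de~Sitter spacetime,
\begin{equation}
\dd s^2 = -\dd t^2 + a^2 \dd\bm{x}^2 , \qquad a = \ee^{Ht} = -\frac{1}{H\eta} ,
\end{equation}
with the coordinates of Ref.~\cite{flmp},
\begin{equation}
\label{eq:X_ds}
\tilde\nabla^2 X^{(0)} = -(n-1)H , \qquad \tilde\nabla^2 X^{(i)} = 0 .
\end{equation}
For $H = 0$ these are the harmonic coordinates of Ref.~\cite{fmp}.

We define the inverse map and the invariant metric by
\begin{equation}
X^{(\mu)}(Y(y)) = y^\mu , \qquad \cG = Y^*\tilde g .
\end{equation}
The components $\cG_{\mu\nu}(y)$ are the relational observables associated with the metric. Invariant matter fields are defined by the same pullback.

No information is lost in passing from $X$ to $Y$. Write $Y^\mu = y^\mu + \delta Y^\mu$, so that $X^{(\mu)}(x) - x^\mu = -\delta Y^\mu(X(x))$. Expanding the $\delta$ distribution in the identity $f(X(x)) = \int f(y)\, \delta^n(x - Y(y)) \det\partial Y \dd^n y$ gives
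\begin{equation}
\label{eq:inversion}
\begin{split}
X^{(\mu)} = x^\mu - \sum_{k=0}^\infty \frac{(-1)^k}{k!}\, &\partial_{\nu_1}\!\cdots\partial_{\nu_k} \big[ \delta Y^{\nu_1}\!\cdots\delta Y^{\nu_k} \\
&\times \delta Y^\mu \det(1+\partial\,\delta Y) \big] ,
\end{split}
\end{equation}
with all fields evaluated at $x$. The first terms are
\begin{equation}
\label{eq:inversion3}
\begin{split}
X^{(\mu)} &= x^\mu - \delta Y^\mu + \delta Y^\rho\partial_\rho \delta Y^\mu - \delta Y^\rho \partial_\rho \delta Y^\sigma \partial_\sigma \delta Y^\mu \\
&\quad - \tfrac12 \delta Y^\rho \delta Y^\sigma \partial_\rho\partial_\sigma \delta Y^\mu + \bigo{\kappa^4} .
\end{split}
\end{equation}

\section{Quantization of the metric perturbations}
\label{sec:quant}

We use the in-in formalism~\cite{calzettahu,weinberg}. Time integrals run along a closed contour with a forward ($+$) and a backward ($-$) branch, and $\cP$ denotes ordering along it. Following Refs.~\cite{fmp,flmp}, Eq.~\eqref{eq:X_eq} is solved with the path-ordered Green's function.

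This prescription has a local formulation. We treat $X$ as an independent field and add to the invariant action $S_\text{inv}$ of gravity and matter the term
\begin{equation}
\label{eq:SX}
S_X = \int \Big[ \lambda_\mu D^{(\mu)}_{\tilde g}(X) + \bar\omega_\mu (D'\omega)^\mu \Big] \sqrt{-\tilde g} \dd^n x ,
\end{equation}
where $\lambda_\mu$ are commuting and $\omega^\mu,\bar\omega_\mu$ anticommuting scalars. Integration over $\lambda$ and $X$ replaces $X$ by the iterative solution of Eq.~\eqref{eq:X_eq}. It also produces $1/\det D'$, which the integral over $\omega,\bar\omega$ cancels. The dynamics of the metric is therefore unchanged.

To fix the gauge, we assume that the background coordinates satisfy linear equations $(\nabla^2 - m_\mu^2) x^\mu = J^\mu$ with constants $m_\mu^2$ and $J^\mu$. Harmonic coordinates, which exist locally on every background, are an example. We set
\begin{equation}
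F^\mu = L_\mu x^\mu - J^\mu , \qquad L_\mu = \tilde\nabla^2 - m_\mu^2 ,
\end{equation}
where the label on $L_\mu$ does not count as a summation index, and take
\begin{equation}
\label{eq:SGF}
\begin{split}
S_\text{GF} = \int \Big[ b_\mu F^\mu &+ \frac{\kappa^2}{2}\gamma^{\mu\nu}(X)\, b_\mu b_\nu \\
&+ \bar c_\mu L_\mu c^\mu \Big] \sqrt{-\tilde g} \dd^n x .
\end{split}
\end{equation}
The symmetric matrix $\gamma^{\mu\nu}$ is an arbitrary smooth function. This action is BRST exact (see the Appendix), so it is an admissible gauge fixing. If $\gamma$ is invertible, eliminating $b_\mu$ gives the familiar term $-(\gamma^{-1})_{\mu\nu}F^\mu F^\nu/(2\kappa^2)$. Evaluating $\gamma$ at $X$ instead of $x$ does not affect the quadratic action, and makes no difference at all if $\gamma$ is constant.

We call the gauge \emph{adapted} to the coordinate $X^{(\mu)}$ if $D^{(\mu)}_{\tilde g}(X) = L_\mu X^{(\mu)} - J^\mu$. In de~Sitter spacetime we take $\gamma^{\mu\nu} = \xi g^{\mu\nu}$ and consider two choices.

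\emph{Gauge I.} Here $x^0 = t$, $m_\mu = 0$ and $J^\mu = -(n-1)H\delta^\mu_0$. This gauge is adapted to all the coordinates~\eqref{eq:X_ds}.

\emph{Gauge II.} Here $x^0 = \eta$, $m_0^2 = (n-2)H^2$ and $m_i = J^\mu = 0$, and the time coordinate of Eq.~\eqref{eq:X_ds} is relabeled as $-\exp(-HX^{(0)})/H$. This gauge is adapted to the spatial coordinates only. We show in the Appendix that for $\xi = 1$ its quadratic part is the Tsamis--Woodard gauge~\cite{tsamiswoodard} used in Ref.~\cite{flmp}.

In Minkowski spacetime we take $m_\mu = J^\mu = 0$ and $\gamma^{\mu\nu} = \xi\eta^{\mu\nu}$. This is the de~Donder gauge, and $\xi = 1$ corresponds to Ref.~\cite{fmp}.

The state enters through the path-ordered propagators. Where it exists, we use the vacuum selected by the $\ii\epsilon$ prescription. On a general background, or to regulate the infrared divergences of massless fields in de~Sitter spacetime, we start the contour at a finite time in an infrared-finite state. That state is then specified for the variables of the next section, with the same Green's function for the pair $(c,\bar c)$ as for $(Y,b)$, and without additional initial vertices for these fields.

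\section{Commutator to all orders}
\label{sec:allorders}

\subsection{Change of variables}

We change the integration variables from $(\tilde g, X)$ to $(\cG, Y)$, and replace every other field by its pullback with $Y$. Because $X$ is an independent field, this is a \emph{local} redefinition: each order of its Taylor expansion is a polynomial in the fields and their derivatives at one point. With $\delta X^\mu = X^{(\mu)} - x^\mu$, its linear part is
\begin{equation}
\delta Y = -\delta X , \qquad \cG - g = \tilde g - g - \mathcal{L}_{\delta X}\, g ,
\end{equation}
and similarly for the matter fields. This map is triangular and has a constant Jacobian. The nonlinear terms contribute to the Jacobian only closed loops of differentiated $\delta$ distributions, which vanish in dimensional regularization~\cite{diagrammar}. Boundary terms at the turning point of the contour cancel between the two branches. Those at the initial time vanish under the $\ii\epsilon$ prescription, and otherwise belong to the specification of the state.

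Every term of the action is the integral of a scalar density built from the fields and the functions $x^\mu$. Under the pullback, $X^{(\mu)}$ becomes the fixed function $y^\mu$, while $x^\mu$ becomes the field $Y^\mu$. The total action is therefore $S_0 + S_Y$, with
\begin{align}
S_0 &= S_\text{inv}[\cG] + \int \Big[ \lambda_\mu D^{(\mu)}_{\cG}(y) + \bar\omega_\mu (D'\omega)^\mu \Big] \sqrt{-\cG} \dd^n y , \label{eq:S0} \\
S_Y &= \int \Big[ b_\mu (L_\mu Y^\mu - J^\mu) + \frac{\kappa^2}{2}\gamma^{\mu\nu}(y)\, b_\mu b_\nu \nonumber \\
&\hspace{9em} + \bar c_\mu L_\mu c^\mu \Big] \sqrt{-\cG} \dd^n y . \label{eq:SY}
\end{align}
From now on $L_\mu$ is built from $\cG$. The action $S_0$ is the Faddeev--Popov action of pQG in the exact gauge $D^{(\mu)}_\cG(y) = 0$. It contains neither $Y$ nor the gauge parameters $\gamma$, $m$ and $J$. We denote its expectation values by $\expect{\cdot}_0$. The action $S_Y$ is at most quadratic in $Y$, $b$, $c$ and $\bar c$.

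\subsection{Correlation functions}

Let $G_\mu$ be the path-ordered Green's function of $L_\mu$ on the metric $\cG$, so that $L_\mu G_\mu = \delta^n/\sqrt{-\cG}$. It is symmetric and is defined as a power series in $\cG - g$. We introduce
\begin{align}
\bar Y^\mu(y) &= y^\mu - \int G_\mu(y,z) (L_\mu z^\mu - J^\mu) \sqrt{-\cG} \dd^n z , \label{eq:Ybar} \\
C^{\mu\nu}(y,y') &= -\ii\kappa^2 \int G_\mu(y,z) \gamma^{\mu\nu}(z) G_\nu(z,y') \sqrt{-\cG} \dd^n z . \label{eq:C}
\end{align}
The first of these solves $L_\mu \bar Y^\mu = J^\mu$.

We now add a source term $\int j_\mu Y^\mu \dd^n y$ and integrate at fixed $\cG$. The shift
\begin{equation}
Y^\mu = \bar Y^\mu + \phi^\mu - \frac{\kappa^2}{2} \int G_\mu \gamma^{\mu\nu} b_\nu \sqrt{-\cG} \dd^n z
\end{equation}
has unit Jacobian and turns the integrand of $S_Y$ into $b_\mu L_\mu \phi^\mu + \bar c_\mu L_\mu c^\mu$. The integrals over $\phi$ and $b$ set $b_\mu = -\int G_\mu j_\mu \dd^n z$ and give a factor $\prod_\mu (\det L_\mu)^{-1}$. The ghosts give the inverse factor. In terms of diagrams, each closed $b\phi$ loop cancels against the ghost loop with the same vertices. What remains is the source term, evaluated at $\phi = 0$ and at this value of $b$. Hence, for every functional $O$ of $\cG$ and the invariant matter fields,
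\begin{equation}
\label{eq:master}
\boxed{
\begin{aligned}
&\expect{ \cP\, O \exp\Big[ \ii \textstyle\int j_\mu Y^\mu \Big] } \\
&\quad = \expect{ \cP\, O \exp\Big[ \ii \textstyle\int j_\mu \bar Y^\mu - \tfrac12 \iint j_\mu C^{\mu\nu} j_\nu \Big] }_0 .
\end{aligned}}
\end{equation}
This holds to all orders in $\kappa$ and for arbitrary matter content.

Equation~\eqref{eq:master} states that, for given $\cG$, the field $Y$ is Gaussian with mean $\bar Y$ and covariance $C$. The correlation functions of $X$ follow at each order from Eq.~\eqref{eq:inversion} and Wick's theorem. If the gauge is adapted to $X^{(\mu)}$, the integral over $\lambda_\mu$ makes the integrand of Eq.~\eqref{eq:Ybar} vanish, and $\bar Y^\mu = y^\mu$ exactly.

\subsection{The commutator}

A commutator $[A,B]$ is the insertion $A^- B^+ - A^+ B^-$, and factors of $O$ at the two ends of the contour prepare the states between which it is evaluated. Let $\gamma$ be diagonal, as in all our examples, and let $\psi_\mu$ be a test scalar obeying
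\begin{equation}
(L_\mu - \varepsilon\gamma^{\mu\mu})\psi_\mu = 0 .
\end{equation}
By a test scalar we mean one whose closed loops are omitted. For given $\cG$, its two-point function is $\ii(L_\mu - \varepsilon\gamma^{\mu\mu})^{-1}$. The derivative of this at $\varepsilon = 0$ is $\ii G_\mu\gamma^{\mu\mu}G_\mu = -C^{\mu\mu}/\kappa^2$. Differentiating Eq.~\eqref{eq:master} twice with respect to $j$, we obtain
\begin{equation}
\label{eq:exact}
\begin{split}
&\expect{ [Y^\mu(y), Y^\nu(y')]\, O } = \expect{ [\bar Y^\mu(y), \bar Y^\nu(y')]\, O }_0 \\
&\qquad - \kappa^2 \delta^{\mu\nu} \frac{\partial}{\partial\varepsilon} \expect{ [\psi_\mu(y), \psi_\mu(y')]\, O }_0 \Big\rvert_{\varepsilon = 0} .
\end{split}
\end{equation}
The first term on the right is absent if the gauge is adapted to either of the two coordinates. For constant $\gamma^{\mu\mu}$, the second is a derivative with respect to the squared mass of a relational scalar field of the type studied in Ref.~\cite{froeb2018}.

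In a fully adapted gauge, Eq.~\eqref{eq:exact} has two consequences at every loop order. The left-hand side is exactly linear in $\xi$, and it vanishes for $\mu \neq \nu$. The diagonal structure found at leading order in Refs.~\cite{fmp,flmp} thus persists for $Y$ in all these matrix elements.

When $\cG$ is a classical metric, equal on both branches, the kernel simplifies. We then have $G^{++} - G^{+-} = G^{-+} - G^{--} = G^\text{ret}$, and a contour convolution obeys the Langreth rule~\cite{langreth}
\begin{equation}
\begin{split}
&(G\gamma G)^{++} - (G\gamma G)^{+-} \\
&\quad = G^{++}\gamma (G^{++} - G^{+-}) - G^{+-}\gamma (G^{-+} - G^{--}) \\
&\quad = G^\text{ret}\gamma\, G^\text{ret} .
\end{split}
\end{equation}
In the same way, $(G\gamma G)^{++} - (G\gamma G)^{-+} = G^\text{adv}\gamma\, G^\text{adv}$. Subtracting the two gives
\begin{equation}
\label{eq:tree}
(C^{-+} - C^{+-})^{\mu\nu} = -\ii\kappa^2 \big[ R^{\mu\nu}(y,y') - R^{\nu\mu}(y',y) \big] ,
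\end{equation}
where
\begin{equation}
\label{eq:R}
R^{\mu\nu}(y,y') = \int G^\text{ret}_\mu(y,z) \gamma^{\mu\nu}(z) G^\text{ret}_\nu(z,y') \sqrt{-\cG} \dd^n z .
\end{equation}
The integral extends only over the causal diamond between $y'$ and $y$, so it needs no infrared regulator.

Setting $\cG = g$ in Eq.~\eqref{eq:tree} gives the leading commutator of $X$ on any background in an adapted gauge. In four-dimensional Minkowski spacetime $R^{\mu\nu} = \xi\eta^{\mu\nu}\Theta(t-t'-r)/(8\pi)$, with $r$ the spatial distance. For $\xi = 1$ this is the result of Ref.~\cite{fmp}.

\section{First correction in de~Sitter spacetime}
\label{sec:ds}

Let $n = 4$. We compute the commutator through order $\kappa^3$ in a coherent state of gravitons. The profile $h_{ij}$ of the state is a transverse traceless solution of the linearized Einstein equations. Equivalently, the term linear in $h$ is the matrix element between the vacuum and a one-graviton state with mode function $h_{ij}$.

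At this order the nonlinear terms of Eq.~\eqref{eq:inversion3} do not contribute. They give the leading commutator times the expectation value of $\delta Y$ or $\partial\,\delta Y$, and at linear order $\delta Y$ contains no transverse traceless mode. In $C$ we need only the term linear in $\cG - g$. Its contraction with the external graviton is the mode function, which is the same on both branches. For the adapted components we may therefore use Eq.~\eqref{eq:tree} with the metric
\begin{equation}
\label{eq:wave}
\dd s^2 = a^2 \big[ -\dd\eta^2 + (\delta_{ij} + \kappa h_{ij}) \dd x^i \dd x^j \big] .
\end{equation}
To first order this is an Einstein metric that satisfies the coordinate conditions~\eqref{eq:X_ds}. Terms of order $\kappa^2$ in the metric are dropped throughout this section.

Let $\Delta x^i = x^i - x'^i$, $r = |\Delta\bm{x}|$ and $Z = (\eta^2 + \eta'^2 - r^2)/(2\eta\eta')$. Let $Z_h = \cosh(H\tau)$, where $\tau$ is the geodesic proper time from $x'$ to $x$ in the metric~\eqref{eq:wave}. As a function of $\tau^2$, $Z_h$ extends smoothly across the light cone. In the Appendix we show that
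\begin{align}
Z_h &= Z - \frac{\kappa\,\Delta x^i \Delta x^j}{2\eta\eta'}\, \bar h_{ij}(Z) , \label{eq:Zh} \\
\bar h_{ij}(u) &= \int_0^1 h_{ij}\big( \eta_s(u), \bm{x}' + s\Delta\bm{x} \big) \dd s , \label{eq:hbar} \\
\eta_s(u) &= -\sqrt{ (1-s)^2\eta'^2 + s^2\eta^2 + 2s(1-s)\eta\eta' u } . \label{eq:etas}
\end{align}
We will find that the commutator has the form
\begin{equation}
\label{eq:ds_result}
\begin{split}
&\expect{ [X^{(\mu)}(x), X^{(\nu)}(x')] }_h \\
&\quad = 2\ii\xi\lp^2 \sgn(\eta-\eta')\, \Theta(Z_h-1) K_h^{\mu\nu} + \bigo{\lp^4} ,
\end{split}
\end{equation}
understood as a distribution expanded to first order in $h$. By Eq.~\eqref{eq:exact}, $K^{0i}_h = 0$ in both gauges.

We first determine the retarded Green's function. General first-order formulas exist~\cite{chustarkman}, but for an on-shell perturbation the answer reduces to a geodesic integral, as it does for geodesic Witten diagrams~\cite{hijano}. The timelike geodesics leaving $x'$ have no twist, and their shear is $\bigo{\kappa}$. Since the Ricci tensor is $3H^2\cG_{\mu\nu}$, the Raychaudhuri equation for their expansion $\theta$ reads
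\begin{equation}
\frac{\dd\theta}{\dd\tau} = -\frac{\theta^2}{3} + 3H^2 + \bigo{\kappa^2} .
\end{equation}
The solution with $\theta \sim 3/\tau$ for small $\tau$ is $\theta = 3H\coth(H\tau)$. From $(\nabla\tau)^2 = -1$ and $\nabla^2\tau = -\theta$ it follows that
\begin{equation}
\label{eq:radial}
\nabla^2 f(Z_h) = H^2 \big[ (1-Z_h^2) f''(Z_h) - 4Z_h f'(Z_h) \big] ,
\end{equation}
where $\nabla$ now belongs to the metric~\eqref{eq:wave}. The coefficients are smooth, so this also holds for distributions $f$ supported in $Z_h \geq 1$.

The right-hand side of Eq.~\eqref{eq:radial} vanishes for $f(u) = \delta(u-1) + \Theta(u-1)$. The massless retarded Green's function is thus
\begin{equation}
\label{eq:Gret}
G^\text{ret} = -\frac{H^2}{4\pi}\Theta(\eta-\eta') \big[ \delta(Z_h-1) + \Theta(Z_h-1) \big] .
\end{equation}
Its normalization is fixed at short distances, where in normal coordinates it reduces to the flat-space Green's function.

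\subsection{Temporal part}

In gauge I we have $\gamma^{00} = -\xi$, so $R^{00}$ is the retarded solution of $\nabla^2 R^{00} = -\xi G^\text{ret}$. We try
\begin{equation}
R^{00} = -\frac{\xi}{8\pi}\Theta(\eta-\eta')\Theta(Z_h-1)\, k(Z_h) .
\end{equation}
This is bounded near $x = x'$ and so produces no source there. By Eq.~\eqref{eq:radial}, the terms proportional to $\delta$ and to $\Theta$ require
\begin{equation}
k(1) = 1 , \qquad (u^2-1)k''(u) + 4u k'(u) = 2 .
\end{equation}
The regular solution has $k'(u) = \frac23 (u+2)/(u+1)^2$, and therefore
\begin{equation}
\label{eq:k00}
K^{00}_h = \frac43 - \frac{2}{3(1+Z_h)} + \frac23 \ln\frac{1+Z_h}{2} \qquad \text{(gauge I)} .
\end{equation}
Through order $\lp^3$, the commutator of time coordinates depends only on the time ordering and the perturbed geodesic distance. In particular, it is de~Sitter invariant for $h = 0$.

The function $K^{00}$ of Ref.~\cite{flmp} is not invariant, although the coordinates are the same. Equation~\eqref{eq:exact} explains the difference. In gauge II the operator $L_0$ is conformally coupled, and for $h = 0$ Eq.~\eqref{eq:R} gives $R^{00} = -\xi\,\Theta(\eta-\eta'-r)/[8\pi a(\eta)a(\eta')]$. After converting to cosmological time, this contributes the constant $\xi$ to $K^{00}$ in Eq.~\eqref{eq:known}. The rest is the commutator of $\bar Y^0$, which is present because gauge II is not adapted to $X^{(0)}$.

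\subsection{Spatial part}

In both gauges $R^{ij} = \xi\delta^{ij} S$, where $S$ is the derivative at $\varepsilon = 0$ of the retarded Green's function of
\begin{equation}
\nabla^2 - \varepsilon a^{-2} = a^{-2} \big[ -\partial_\eta^2 - 2Ha\partial_\eta + \partial_i\partial_i - \kappa h_{ij}\partial_i\partial_j - \varepsilon \big] .
\end{equation}
By linearity it suffices to take a plane wave $h_{ij} = e_{ij} f(\eta,x^3)$, with $e_{ij}$ constant, traceless and confined to the $(x^1,x^2)$ plane.

We Fourier transform in that plane, with momentum $\bm{q}$. The transform of $G^\text{ret}$ has the form $A_0(q^2) + \kappa e_{ij}q_iq_j A_1(q^2)$. The parameter $\varepsilon$ only shifts $q^2$, so the transform of $S$ is $A_0' + \kappa e_{ij}q_iq_j A_1'$.

Let $\rho$ be the squared distance in the plane. If $\alpha(\rho)$ and $\beta(\rho)$ are the inverse transforms of $A$ and $A'$, the identity $\partial A/\partial q_i = 2q_i A'$ becomes $\partial_\rho\beta = \alpha/4$. Multiplication by $e_{ij}q_iq_j$ acts on such functions as $-4e_{ij}\Delta x^i\Delta x^j\partial_\rho^2$, and $\partial_\rho^2$ preserves this relation. We can therefore write
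\begin{equation}
\begin{split}
G^\text{ret} &= \alpha_0 + \kappa e_{ij}\Delta x^i\Delta x^j \alpha_1 , \\
S &= \beta_0 + \kappa e_{ij}\Delta x^i\Delta x^j \beta_1 ,
\end{split}
\end{equation}
with $\partial_\rho\beta_k = \alpha_k/4$, or equivalently $\partial_Z\beta_k = -\eta\eta'\alpha_k/2$.

We read off $\alpha_k$ from Eqs.~\eqref{eq:Zh} and~\eqref{eq:Gret}. With $\bar h_{ij} = e_{ij}\bar f$ and $\eta > \eta'$, this gives
\begin{align}
\partial_Z\beta_0 &= \frac{H^2\eta\eta'}{8\pi} \big[ \delta(Z-1) + \Theta(Z-1) \big] , \\
\partial_Z\beta_1 &= -\frac{H^2}{16\pi} \bar f(Z) \big[ \delta'(Z-1) + \delta(Z-1) \big] .
\end{align}
Both $\beta_k$ vanish for $Z < 1$, so
\begin{align}
\beta_0 &= \frac{H^2\eta\eta'}{8\pi} Z\, \Theta(Z-1) , \\
\beta_1 &= -\frac{H^2}{16\pi} \Big\{ \bar f(1)\delta(Z-1) + \big[ \bar f(1) - \bar f'(1) \big] \Theta(Z-1) \Big\} .
\end{align}
The $\delta$ term is precisely the change from $\Theta(Z-1)$ to $\Theta(Z_h-1)$ in $\beta_0$. At $u = 1$ the curve in Eq.~\eqref{eq:hbar} is the straight line $x_s = x' + s(x-x')$ in conformal coordinates, and $\partial_u\eta_s = s(1-s)\eta\eta'/\eta_s$. We obtain, in both gauges,
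\begin{align}
K^{ij}_h &= -\delta^{ij} H^2 \Big[ \eta\eta' Z - \frac{\kappa}{2}\Delta x^k\Delta x^l\, w_{kl} \Big] , \label{eq:kij} \\
w_{kl} &= \int_0^1 \Big[ h_{kl} - s(1-s)\frac{\eta\eta'}{\eta_s}\,\partial_\eta h_{kl} \Big](x_s) \dd s , \label{eq:w}
\end{align}
where $\eta_s = \eta' + s(\eta-\eta')$. These expressions do not refer to the direction of the wave, so they hold for every profile $h$. For $h = 0$ we recover the $K^{ij}$ of Ref.~\cite{flmp}.

As a check, take the Bunch--Davies mode $h_{ij} = e_{ij}u_{\bm{k}}$ with $u_{\bm{k}} = (1+\ii|\bm{k}|\eta)\,\ee^{-\ii|\bm{k}|\eta + \ii\bm{k}\cdot\bm{x}}$. The integrand of Eq.~\eqref{eq:w} then factorizes:
\begin{equation}
w_{ij} = e_{ij}\int_0^1 u_{s\bm{k}}(x)\, u_{(1-s)\bm{k}}(x') \dd s .
\end{equation}
Hence $\Delta x^i\Delta x^j w_{ij}$ solves the unperturbed massless wave equation in $x$. This is what $\nabla^2 S = a^{-2}G^\text{ret}$ demands inside the light cone, where $G^\text{ret}$ is constant and $h_{ij}\partial_i\partial_j\beta_0 = 0$.

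\section{One-loop correction in Minkowski spacetime}
\label{sec:flat}

In the Minkowski vacuum the first correction is of order $\kappa^4$. We compute the time-ordered two-point function and continue it to the Wightman function.

Set $\sqrt{-\cG}\,\cG^{\mu\nu} = \eta^{\mu\nu} - \kappa\chi^{\mu\nu}$ and $\chi = \chi^\mu{}_\mu$. The constraint in $S_0$ becomes $\partial_\mu\chi^{\mu\nu} = 0$, and Eq.~\eqref{eq:C} becomes the operator product
\begin{equation}
C^{\mu\nu} = -\ii\xi\kappa^2\eta^{\mu\nu}\, W^{-1}\sqrt{-\cG}\; W^{-1} ,
\end{equation}
with
\begin{equation}
W = \partial^2 - \kappa\chi^{\mu\nu}\partial_\mu\partial_\nu , \qquad \sqrt{-\cG} = 1 - \frac{\kappa\chi}{n-2} + \bigo{\kappa^2} .
\end{equation}
The graviton propagator in the exact harmonic gauge is given in Eq.~(52) of Ref.~\cite{froeb2018}. Reversing its trace on both index pairs gives
\begin{equation}
\label{eq:prop}
\expect{ \chi^{\mu\nu}\chi^{\rho\sigma} } = -\ii\, \frac{ \Pi^{\mu\rho}\Pi^{\nu\sigma} + \Pi^{\mu\sigma}\Pi^{\nu\rho} - 2\Pi^{\mu\nu}\Pi^{\rho\sigma} }{k^2 - \ii 0} ,
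\end{equation}
where $\Pi^{\mu\nu} = \eta^{\mu\nu} - k^\mu k^\nu/k^2$.

Massless tadpoles vanish, and those of massive matter are canceled by the cosmological-constant counterterm. Matter does not otherwise enter at this order. The remaining diagrams have one graviton line joining two vertices. Because $\chi^{\mu\nu}$ is transverse, each vertex from $W$ can be written as $\chi^{\mu\nu}p_\mu p_\nu$, with $p$ the external momentum.

Contracting two such vertices with the numerator of Eq.~\eqref{eq:prop} gives $(1+1-2)(p\Pi p)^2 = 0$. The same cancellation can be seen in the integrands of Ref.~\cite{froeb2018} for a massless, minimally coupled scalar. Contracting one such vertex with the trace $\chi$ gives $-2(n-2)\,p\Pi p$, and there are two diagrams of this kind.

Write the Fourier transform of $\expect{\mathcal{T}\,\delta Y^\mu\delta Y^\nu}$ as $-\ii\xi\kappa^2\eta^{\mu\nu}c(p)$. After Wick rotation we have
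\begin{equation}
\label{eq:cp}
\begin{split}
c(p) &= \frac{1}{p^4}\bigg[ 1 + 4\kappa^2\int \frac{p\Pi p}{k^2(p-k)^2}\frac{\dd^n k}{(2\pi)^n} \bigg] \\
&= \frac{1}{p^4} + (n-1)\kappa^2\frac{I(p)}{p^2} ,
\end{split}
\end{equation}
where $I(p) = \int k^{-2}(p-k)^{-2}\dd^n k/(2\pi)^n$. The reduction of the integral is given in the Appendix.

We now pass to position space with $n \to 4$, and let $\sigma = (x-x')^2$. The transforms of $p^{-2}$, $p^{-4}$ and $I(p)$ are
\begin{equation}
\Delta_1 = \frac{1}{4\pi^2\sigma} , \qquad \Delta_2 = -\frac{\ln(\mu^2\sigma)}{16\pi^2} , \qquad \Delta_1^2 ,
\end{equation}
respectively, where the scale $\mu$ is arbitrary. Since $\partial^2[\ln(\mu^2\sigma)/\sigma] = -4/\sigma^2$, the transform of $I(p)/p^2$ is $-\Delta_1\Delta_2$, up to a divergent multiple of $\Delta_1$. Thus
\begin{equation}
\label{eq:YY}
\expect{ \mathcal{T}\,\delta Y^\mu\delta Y^\nu } = \xi\kappa^2\eta^{\mu\nu} \big( \Delta_2 - 3\kappa^2\Delta_1\Delta_2 + \dots \big) ,
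\end{equation}
where the dots denote multiples of $\Delta_1$ and higher orders.

To obtain the two-point function of $X$ we use Eq.~\eqref{eq:inversion3}. Odd correlation functions of $\delta Y$ vanish by Eq.~\eqref{eq:master}. The contraction of the two quadratic terms is
\begin{equation}
\xi^2\kappa^4 \big( \eta^{\mu\nu}\Delta_1\Delta_2 - \partial^\mu\Delta_2\,\partial^\nu\Delta_2 \big) ,
\end{equation}
where we used $\partial^2\Delta_2 = -\Delta_1$. The cubic terms contain a coincident contraction. Only the one without derivatives can survive, and it gives $-\xi^2\kappa^4\eta^{\mu\nu}\Delta_2(0)\Delta_1$. This cancels the infrared-divergent constant in $\Delta_2$ and leaves an ultraviolet pole multiplying $\Delta_1$.

All poles at this order are therefore proportional to $\eta^{\mu\nu}\Delta_1$. They are removed by adding a multiple of $b^\mu$ to $X^{(\mu)}$, because $\expect{\mathcal{T}\,\delta X^\mu b^\nu} \propto \eta^{\mu\nu}\Delta_1$. Altogether, through order $\kappa^4$,
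\begin{equation}
\begin{split}
\expect{ \mathcal{T}\,\delta X^\mu\delta X^\nu } &= -\frac{\xi\kappa^2\eta^{\mu\nu}}{16\pi^2}\ln(\mu^2\sigma) \bigg[ 1 - \frac{(3-\xi)\kappa^2}{4\pi^2\sigma} \bigg] \\
&\quad + \text{terms rational in } x - x' .
\end{split}
\end{equation}

The Wightman function is obtained by $\sigma \to \sigma + \ii 0\sgn(t-t')$. The rational terms, which carry all the scheme dependence, contribute to the commutator only on the light cone. For spacelike separations the commutator vanishes. For timelike separations, $\sigma = -\tau^2$, the logarithm has the discontinuity $2\pi\ii\sgn(t-t')$, and we find
\begin{equation}
\label{eq:oneloop}
\boxed{
\begin{aligned}
&\expect{ [X^{(\mu)}(x), X^{(\nu)}(x')] } = -2\ii\xi\lp^2\,\eta^{\mu\nu}\sgn(t-t') \\
&\qquad\times \bigg[ 1 + \frac{4(3-\xi)}{\pi}\frac{\lp^2}{\tau^2} \bigg] + \bigo{\lp^6} .
\end{aligned}}
\end{equation}
For the value $\xi = 1$ of Ref.~\cite{fmp}, the bracket is $1 + 8\lp^2/(\pi\tau^2)$. By Eq.~\eqref{eq:YY}, the corresponding bracket for $Y$ is $1 + 12\lp^2/(\pi\tau^2)$ for every $\xi$.

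\section{Discussion}
\label{sec:discussion}

We have extended the commutator of dynamical coordinates from the leading order to all orders of pQG. In the gauges~\eqref{eq:SGF}, the inverse coordinates can be integrated out exactly. In an adapted gauge, all correlation functions of the coordinates are then averages of products of the single kernel~\eqref{eq:C} over the invariant metric.

The explicit corrections show how the leading-order picture changes. At order $\lp^3$ the commutator depends on the graviton, and its support follows the perturbed light cone. Analogous effects for dressed matter fields are discussed in Refs.~\cite{cheung,cintia}. In the limit $H \to 0$ the shift of the light cone is the only effect, whereas in de~Sitter spacetime Eqs.~\eqref{eq:k00} and~\eqref{eq:kij} also change the commutator in the interior. At order $\lp^4$ the Minkowski commutator is no longer constant inside the light cone, and approaches its leading value like $\tau^{-2}$.

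These results also delimit the use of the Weyl algebra of Ref.~\cite{fmp2026}, which requires a central commutator. For $X$ this property holds at order $\lp^2$ and fails at order $\lp^3$. For $Y$ it holds to all orders in $\xi\kappa^2$ if one takes $\kappa \to 0$ with this product fixed, since $\cG$ then reduces to $g$ in Eq.~\eqref{eq:master}.

Several limitations should be kept in mind. First, the coordinates are not gauge invariant. Equation~\eqref{eq:master} gives their full dependence on $\gamma$ within our family of gauges, but a different nonlinear completion of the gauge-fixing term would in general change the corrections. Second, Eq.~\eqref{eq:master} is an identity between regularized perturbation series. As in any effective theory, new counterterms are needed at each order, and we have carried out the renormalization only for the one-loop two-point function in flat space. Third, we have not evaluated the loop corrections in de~Sitter spacetime, nor the $\lp^3$ term of the temporal commutator in gauge II. For the former, Eq.~\eqref{eq:exact} reduces the problem to the graviton corrections to a scalar propagator in an exact gauge. It would be interesting to know whether these corrections grow at late times.

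\appendix

\section{Details of the computation}

\paragraph*{BRST exactness.} Let $s$ act as the Lie derivative $\mathcal{L}_c$ on $\tilde g$, the matter fields, $X$, $\lambda$, $\omega$, $\bar\omega$ and $b$. Set $sc^\mu = c^\nu\partial_\nu c^\mu$ and $s\bar c_\mu = c^\nu\partial_\nu\bar c_\mu + b_\mu$. Then $s^2 = 0$, and $S_\text{inv} + S_X$ is invariant. The functions $x^\mu$ are not varied, so $sF^\mu = \mathcal{L}_cF^\mu - L_\mu c^\mu$. Dropping the total derivative that comes from $\mathcal{L}_c$, we get
\begin{equation}
S_\text{GF} = s\int \bar c_\mu \Big[ F^\mu + \frac{\kappa^2}{2}\gamma^{\mu\nu}(X)\, b_\nu \Big] \sqrt{-\tilde g} \dd^n x .
\end{equation}

\paragraph*{Quadratic part of gauge II.} Write $\tilde g_{\mu\nu} = a^2(\eta_{\mu\nu} + \kappa\hat h_{\mu\nu})$ and raise indices with $\eta^{\mu\nu}$. To first order,
\begin{equation}
\begin{split}
\sqrt{-\tilde g}\,F^\mu &= \partial_\nu \Big[ a^{n-2} \big( \eta^{\mu\nu} - \kappa\hat h^{\mu\nu} + \tfrac{\kappa}{2}\eta^{\mu\nu}\hat h \big) \Big] \\
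&\quad + (n-2)Ha^{n-1}\delta^\mu_0 \big( 1 + \tfrac{\kappa}{2}\hat h \big) .
\end{split}
\end{equation}
Using $\partial_\eta a = Ha^2$, this gives $F^\mu = -\kappa a^{-2}H^\mu$ with
\begin{equation}
H_\mu = \partial^\nu\hat h_{\mu\nu} - \tfrac12\partial_\mu\hat h - (n-2)Ha\,\hat h_{0\mu} .
\end{equation}
With $\gamma^{\mu\nu} = \xi a^{-2}\eta^{\mu\nu}$, eliminating $b_\mu$ yields $-(2\xi)^{-1}\int H_\mu H^\mu a^{n-2}\dd^n x$. For $\xi = 1$ this is the gauge-fixing action of Ref.~\cite{flmp}.

\paragraph*{Perturbed geodesic distance.} On a background timelike geodesic, the momentum $p^i = a^2\dd x^i/\dd\tau$ is conserved. The spatial path is therefore $\bm{x}' + s\Delta\bm{x}$ with $0 \leq s \leq 1$. The normalization of the velocity gives
\begin{equation}
\Big( \eta\frac{\dd\eta}{\dd s} \Big)^2 = r^2 \Big( \eta^2 + \frac{1}{H^2\bm{p}^2} \Big) ,
\end{equation}
and hence $\dd^2(\eta^2)/\dd s^2 = 2r^2$. The solution with the given end points is $\eta_s(Z)$ of Eq.~\eqref{eq:etas}.

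Since $p^i = -\partial\tau/\partial x^i$ and $Z = \cosh(H\tau)$, we have $p^i = \Delta x^i/[H\eta\eta'\sinh(H\tau)]$. The first variation of the proper time at fixed end points is
\begin{equation}
\delta\tau = -\frac{\kappa}{2}\int h_{ij}\,p^i\dd x^j = -\frac{\kappa}{2}\,p^i\Delta x^j\,\bar h_{ij}(Z) .
\end{equation}
Multiplying by $H\sinh(H\tau)$ gives Eq.~\eqref{eq:Zh}. The case $r = 0$ follows by continuity.

\paragraph*{Loop integral.} All integrals here are Euclidean, with measure $\dd^nk/(2\pi)^n$. The standard formula for massless one-loop integrals gives
\begin{equation}
I_2 \equiv \int\frac{1}{k^4(p-k)^2} = -(n-3)\frac{I}{p^2} .
\end{equation}
Using $2p\cdot k = p^2 + k^2 - (p-k)^2$ repeatedly and discarding scaleless integrals, we obtain
\begin{equation}
\int\frac{(p\cdot k)^2}{k^4(p-k)^2} = \frac{p^2}{4} \big( p^2I_2 + 2I \big) = \frac{5-n}{4}\,p^2I .
\end{equation}
Since $p\Pi p = p^2 - (p\cdot k)^2/k^2$, the integral in Eq.~\eqref{eq:cp} equals $(n-1)p^2I/4$.

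\end{document}
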